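# SHORT PROOFS OF POISSON LIMITS FOR SUMS OF POINT PROCESSES AND FOR SURVIVING PARTICLES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Jones and Serfozo [*Ann. Appl. Probab.* **17** (2007) 265–283] that characterizes Poisson convergence for sums of conditionally independent point processes. Sufficiency is obtained by replacing the sum of a test function over the points of each summand by its maximum. Necessity is read off from the probabilities of no point and of one point. We also derive their particle-survivor limit, with a total variation bound, from the lack of memory of the Poisson process.

**1. Introduction.** Motivated by Tilman's work [14] on coexistence, May and Nowak [11] proposed a model in which ranked species arrive one at a time, and each newcomer may eliminate those ranked below it. Durrett and Limic [4] found that the ranks of the survivors are asymptotically Poisson, although the eliminations are strongly dependent.

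Jones and Serfozo [6] placed this fact in a general setting. Their main theorem gives necessary and sufficient conditions for the conditional law of a sum of conditionally independent point processes to approach a Poisson law. It contains Grigelionis' theorem [5] on independent sums, and they used it to extend the result of [4] to arbitrary arrival times and location-dependent deletions. Error bounds for dependent sums have been obtained with the heavier tools of Stein's method by Schuhmacher [13] and Chen and Xia [3].

The proof in [6] adapts the textbook treatment of the independent case ([8], Theorem 5.7, Lemma 5.8 and Theorem 16.18). It compares random products with sums through a logarithmic series. For sufficiency, it truncates each summand to at most one point and passes to the vague limit in the resulting random mean measures. For necessity, it repeats the comparison with generating functions and expands them in power series. A conditional form of the continuity theorem for Laplace functionals is taken as known.

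We keep the classical first step, which is to factor the Laplace functional and replace the product by an exponential. This takes one numerical inequality. The rest of the proof consists of two observations. First, the expected *maximum* of a function over a point process is an integral of hitting probabilities, and hitting probabilities are exactly what the hypotheses control. No truncated processes or auxiliary random measures are therefore needed. Second, the probability that a set is empty yields one of the two necessary conditions, and the probability that it holds one point yields the other. This removes the generating functions. We use no earlier Poisson limit theorem, even for random variables, and we deduce the conditional continuity theorem from the ordinary one in a few lines.

Section 2 proves the main theorem of [6]. Section 3 gives a separate short proof of their limit theorem for the particle system.

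**2. Sums of conditionally independent point processes.** We first fix the terminology. Let $\mathbb{E}$ be a Polish space with a complete metric, and let $\hat{\mathcal E}$ be its class of bounded Borel sets. Write $\mathcal C^+$ for the bounded continuous functions $f\ge0$ with bounded support. A *point process* is a random counting measure $\xi$ that is finite on $\hat{\mathcal E}$; multiple points are allowed. Counting measures carry the vague topology, which is generated by the maps $\xi\mapsto \xi f=\int f\,d\xi$, $f\in\mathcal C^+$, and is Polish.

When $\mathbb{E}$ is locally compact, the metric can be chosen so that "bounded" means "relatively compact" (see [2], Section 2). This gives the setting of [6]. Local compactness is implicit there, through the criteria quoted from [8]. Indeed, on an infinite-dimensional Hilbert space every continuous function with compact support vanishes, so such functions cannot test convergence. Working with bounded sets covers that setting and all other Polish spaces at once.

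Let $N$ be a Poisson process whose mean measure $\mu$ is finite on $\hat{\mathcal E}$ and may have atoms. Thus $E[e^{-Nf}]=e^{-\mu h}$, where $h=1-e^{-f}$. Put $\hat{\mathcal E}_\mu=\{B\in\hat{\mathcal E}:\mu(\partial B)=0\}$. Every bounded set lies in a member of $\hat{\mathcal E}_\mu$, since only countably many spheres about a given center have positive measure.

We use two standard facts about weak convergence, both of which also underlie [6].

(a) If point processes $\zeta_n$ satisfy $E[e^{-\zeta_nf}]\to E[e^{-Nf}]$ for all $f\in\mathcal C^+$, then $\zeta_n\xrightarrow{d}N$ ([9], Theorem 4.11). Hence, by the continuous mapping theorem, $E[g(\zeta_n)]\to E[g(N)]$ for every bounded measurable $g$ that is a.s. continuous at $N$.

(b) For $B\in\hat{\mathcal E}_\mu$, the integer-valued map $\xi\mapsto\xi(B)$ is a.s. continuous at $N$, because $N(\partial B)=0$ a.s. ([9], Lemma 4.1).

For each $n$, let $\xi_{n1},\xi_{n2},\ldots$ be finitely or infinitely many point processes that are conditionally independent given a $\sigma$-field $\mathcal F_n$. Suppose $N_n=\sum_k\xi_{nk}$ is finite on $\hat{\mathcal E}$. Let $P_n$ and $E_n$ refer to a regular conditional distribution of the $n$th row given $\mathcal F_n$, and define

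$$p_{nk}(B)=P_n\{\xi_{nk}(B)\ge1\},\qquad \varepsilon_n(B)=\sup_k p_{nk}(B),$$

$$\lambda_n(B)=\sum_k p_{nk}(B),\qquad \rho_n(B)=\sum_kP_n\{\xi_{nk}(B)\ge2\}.$$

All four quantities are increasing in $B$. We assume the array is null, in the sense that

$$\varepsilon_n(B)\xrightarrow{P}0,\qquad B\in\hat{\mathcal E}.\tag{1}$$

The alternative assumption $\sum_kp_{nk}(B)^2\xrightarrow{P}0$ allowed in [6] implies (1), so it needs no separate treatment.

THEOREM 1 ([6], Theorem 1). *Under these assumptions,*

$$P\{N_n\in\cdot\,|\mathcal F_n\}\xrightarrow{P}P\{N\in\cdot\}\tag{2}$$

*holds if and only if both*

$$\rho_n(B)\xrightarrow{P}0,\qquad B\in\hat{\mathcal E},\tag{3}$$

$$\lambda_n(B)\xrightarrow{P}\mu(B),\qquad B\in\hat{\mathcal E}_\mu.\tag{4}$$

*In that case $N_n\xrightarrow{d}N$.*

The limits in (1)–(4) are nonrandom, so convergence in probability is the same as the convergence in distribution written in [6]. Statement (2) refers to the weak topology. By the definition of that topology, it says that $E_n[g(N_n)]\xrightarrow{P}E[g(N)]$ for each bounded continuous $g$.

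The following lemma takes care of the conditioning. Its device of testing convergence on events of positive probability is borrowed from the theory of mixing limits [1].

LEMMA 2. *Statement* (2) *is equivalent to*

$$E_n[e^{-N_nf}]\xrightarrow{P}E[e^{-Nf}],\qquad f\in\mathcal C^+,\tag{5}$$

*and it implies $E_n[g(N_n)]\xrightarrow{P}E[g(N)]$ for every $g$ as in* (a).

PROOF. Clearly (2) implies (5), and the last assertion implies (2). So assume (5), and suppose $Z_n=E_n[g(N_n)]-E[g(N)]$ does not tend to $0$ in probability. After passing to a subsequence and possibly changing the sign of $g$, we have a $\delta>0$ for which the events $A_n=\{Z_n>\delta\}$ satisfy $P(A_n)\ge\delta$. Since $A_n\in\mathcal F_n$, for every $f\in\mathcal C^+$,

$$\bigl|E[e^{-N_nf}|A_n]-E[e^{-Nf}]\bigr|\le\delta^{-1}E\bigl|E_n[e^{-N_nf}]-E[e^{-Nf}]\bigr|\to0.$$

Applying (a) to the laws $P\{N_n\in\cdot\,|A_n\}$ gives $E[Z_n|A_n]\to0$. This is impossible, as $Z_n>\delta$ on $A_n$. □

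We also need a familiar estimate. If numbers $y_k\in[0,1]$ have sum $s\le\infty$ and supremum $\varepsilon$, then

$$\Bigl|\prod_k(1-y_k)-e^{-s}\Bigr|\le\varepsilon.\tag{6}$$

Both terms vanish when $s=\infty$. Otherwise, $1-y\le e^{-y}\le(1+y)^{-1}$ gives

$$e^{-s}\ge\prod_k(1-y_k)\ge e^{-s}\prod_k(1-y_k^2)\ge e^{-s}(1-\varepsilon s)\ge e^{-s}-\varepsilon.$$

PROOF OF THEOREM 1. *Sufficiency.* Assume (3) and (4). Fix $f\in\mathcal C^+$ and a set $B\in\hat{\mathcal E}_\mu$ containing its support. Put $h=1-e^{-f}$ and $B_u=\{h>u\}$ for $0<u<1$. The boundaries $\partial B_u\subset\{h=u\}$ are disjoint subsets of $B$, so $B_u\in\hat{\mathcal E}_\mu$ for all but countably many $u$.

Let $M_{nk}$ be the maximum of $h$ over the points of $\xi_{nk}$, or $0$ if there are none. Then $M_{nk}>u$ exactly when $\xi_{nk}(B_u)\ge1$, and so

$$\sum_kE_n[M_{nk}]=\int_0^1\lambda_n(B_u)\,du\xrightarrow{P}\int_0^1\mu(B_u)\,du=\mu h.\tag{7}$$

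To justify the limit, let $c=\mu(B)+1$. By (4) and bounded convergence, $\int_0^1E|\min(\lambda_n(B_u),c)-\mu(B_u)|\,du\to0$. The cutoff at $c$ has no effect on the event $\{\lambda_n(B)\le c\}$, whose probability tends to $1$.

The variables $1-e^{-\xi_{nk}f}$ and $M_{nk}$ lie in $[0,1]$, vanish when $\xi_{nk}(B)=0$, and agree when $\xi_{nk}(B)=1$. Hence $y_{nk}=E_n[1-e^{-\xi_{nk}f}]$ is at most $\varepsilon_n(B)$, and $\sum_ky_{nk}$ is within $\rho_n(B)$ of the left side of (7). Conditional independence and (6), together with (1) and (3), now give

$$E_n[e^{-N_nf}]=\prod_k(1-y_{nk})\xrightarrow{P}e^{-\mu h}.$$

This is (5), so (2) holds. Taking expectations in (2) yields $N_n\xrightarrow{d}N$.

*Necessity.* Assume (2). Fix $B\in\hat{\mathcal E}_\mu$ and omit it from $p_{nk},\varepsilon_n,\lambda_n,\rho_n$. By Lemma 2 and (b),

$$v_n\equiv P_n\{N_n(B)=0\}\xrightarrow{P}e^{-\mu(B)},\qquad w_n\equiv P_n\{N_n(B)=1\}\xrightarrow{P}\mu(B)e^{-\mu(B)}.$$

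Since $v_n=\prod_k(1-p_{nk})$, estimate (6) gives $|v_n-e^{-\lambda_n}|\le\varepsilon_n$, which proves (4).

With probability tending to $1$, we have $\lambda_n<\infty$ and $v_n>0$. On this event, because $1-\varepsilon_n\le1-p_{nk}$,

$$(1-\varepsilon_n)w_n=\sum_kP_n\{\xi_{nk}(B)=1\}\,(1-\varepsilon_n)\prod_{j\ne k}(1-p_{nj})\le(\lambda_n-\rho_n)v_n.$$

Therefore

$$0\le\rho_n\le\lambda_n-(1-\varepsilon_n)\frac{w_n}{v_n}\xrightarrow{P}\mu(B)-\mu(B)=0.$$

This proves (3) on $\hat{\mathcal E}_\mu$, and hence on $\hat{\mathcal E}$ by monotonicity. □

The first equality in (7) is the Choquet integral formula for the expected maximum over a random set [12]. The probabilities of no point and of one point also underlie Kallenberg's convergence criteria for simple limit processes [7]. Those criteria are not needed above.

**3. Particle system with location-dependent deletions.** Particles enter an initially empty system at finite random times $0\le T_1\le T_2\le\cdots$, where $T_n\to\infty$ a.s. Ties are processed in the order of the indices. The number $A(t)$ of arrivals in $[0,t]$ is then finite and tends to infinity a.s. Nothing else is assumed about its law.

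The locations of the particles are independent with a continuous distribution function $F$. Write $\overline F=1-F$ and $\mathbb{E}=\{x:0<F(x)<1\}$, and take the bounded sets of $\mathbb{E}$ to be the relatively compact ones. An arrival at $y$ deletes each particle present at a location $x<y$ with probability $a(x)$, using independent coins. Here $a:\mathbb{E}\to(0,1]$ is measurable and $1/a$ is bounded on compact sets. The locations and coins are independent of the arrival times. Let $N_t$ be the point process of locations of the particles present at time $t$.

The following result is Theorem 6 of [6], with an error bound added.

THEOREM 3. *Let $N$ be a Poisson process on $\mathbb{E}$ with mean measure*

$$\mu(dx)=\frac{dF(x)}{a(x)\overline F(x)}.$$

*Then $N_t\xrightarrow{d}N$ as $t\to\infty$. In fact, for compact $B\subset\mathbb{E}$, the total variation distance between the laws of $N_t$ and $N$ restricted to $B$ is at most*

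$$\int_BE\bigl[(1-a(x)\overline F(x))^{A(t)}\bigr]\,\mu(dx),\tag{8}$$

*which tends to $0$.*

In [6], the convergence is deduced from Theorem 1 by way of two corollaries, the independence of relative ranks, and binomial estimates. We use instead the standard method of coupling with a stationary version. The invariance of the Poisson law is known: see [4] for constant $a$, and [6], Example 14, for a verification by Laplace functionals. It can be seen directly by tossing the coins before the next particle arrives.

PROOF OF THEOREM 3. We start with a single arrival.

CLAIM. *If the configuration before an arrival has the law of $N$, then so does the configuration after it.*

Toss a coin for every particle present, and call a particle at $x$ *vulnerable* with probability $a(x)$. By the thinning theorem ([10], Corollary 5.9), the vulnerable particles and the others form independent Poisson processes with mean measures $a\,d\mu=dF/\overline F$ and $(1-a)\,d\mu$. The arrival leaves the second process alone and deletes *all* points of the first that lie below it. So it is enough to show that the newcomer and the remaining vulnerable particles together form a Poisson process with mean measure $dF/\overline F$.

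For $s>0$, let $G(s)=\inf\{x:F(x)\ge1-e^{-s}\}$. Continuity of $F$ gives $\overline F(G(s))=e^{-s}$, so $G$ is strictly increasing. It carries $e^{-s}ds$ to $dF$, and hence $ds$ to $dF/\overline F$. We may therefore represent the vulnerable particles and the newcomer as the images under $G$ of a unit-rate Poisson process on $(0,\infty)$ and an independent standard exponential variable $S$.

On this scale, the arrival erases the points below $S$ and adds a point at $S$. The first point is now $S$. By lack of memory, the gaps that follow are independent standard exponentials, independent of $S$. The result is again a unit-rate Poisson process, and the claim follows.

Now place an independent copy of $N$ in the system before the first arrival. These initial particles delete nothing, so the later ones evolve as before. The enlarged system at time $t$ is $N_t+D_t$, where $D_t$ consists of the surviving initial particles. Conditioning on $A(t)$ and applying the claim repeatedly, we obtain

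$$N_t+D_t\stackrel{d}{=}N,\qquad t\ge0.$$

The total variation distance on $B$ is thus at most $P\{D_t(B)\ge1\}\le E[D_t(B)]$. An initial particle at $x$ survives $n$ arrivals with probability $(1-a(x)\overline F(x))^n$, so $E[D_t(B)]$ equals (8). This tends to $0$ by dominated convergence, because $\mu(B)<\infty$, $a\overline F>0$ on $\mathbb{E}$, and $A(t)\to\infty$ a.s. Taking $B$ to be the support of $f\in\mathcal C^+$ gives $E[e^{-N_tf}]\to E[e^{-Nf}]$, and so $N_t\xrightarrow{d}N$ by (a). □

## REFERENCES

[1] Aldous, D. J. and Eagleson, G. K. (1978). On mixing and stability of limit theorems. *Ann. Probab.* **6** 325–331.

[2] Basrak, B. and Planinić, H. (2019). A note on vague convergence of measures. *Statist. Probab. Lett.* **153** 180–186.

[3] Chen, L. H. Y. and Xia, A. (2011). Poisson process approximation for dependent superposition of point processes. *Bernoulli* **17** 530–544.

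[4] Durrett, R. and Limic, V. (2002). A surprising Poisson process arising from a species competition model. *Stochastic Process. Appl.* **102** 301–309.

[5] Grigelionis, B. (1963). On the convergence of sums of random step processes to a Poisson process. *Theory Probab. Appl.* **8** 177–182.

[6] Jones, M. O. and Serfozo, R. F. (2007). Poisson limits of sums of point processes and a particle-survivor model. *Ann. Appl. Probab.* **17** 265–283.

[7] Kallenberg, O. (1996). Improved criteria for distributional convergence of point processes. *Stochastic Process. Appl.* **64** 93–102.

[8] Kallenberg, O. (2002). *Foundations of Modern Probability*, 2nd ed. Springer, New York.

[9] Kallenberg, O. (2017). *Random Measures, Theory and Applications*. Springer, Cham.

[10] Last, G. and Penrose, M. (2018). *Lectures on the Poisson Process*. Cambridge Univ. Press.

[11] May, R. M. and Nowak, M. A. (1994). Superinfection, metapopulation dynamics, and the evolution of diversity. *J. Theoret. Biol.* **170** 95–114.

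[12] Molchanov, I. (2005). *Theory of Random Sets*. Springer, London.

[13] Schuhmacher, D. (2005). Distance estimates for dependent superpositions of point processes. *Stochastic Process. Appl.* **115** 1819–1837.

[14] Tilman, D. (1994). Competition and biodiversity in spatially structured habitats. *Ecology* **75** 2–16.
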